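\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\var}{\mathrm{Var}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Coupling Rate of L\'evy Processes]{\bfseries On the Coupling Rate of L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the coupling rate of every L\'evy process on $\R^d$ which has the coupling property and a finite moment of some positive order. If $\psi$ is the symbol, the total variation distance between $P_t(x,\cdot)$ and $P_t(y,\cdot)$ is comparable to
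$$\sup\{|\xi\cdot(x-y)|:\Re\psi(\xi)\le 1/t\}$$
for all $t$ outside a set of arbitrarily small logarithmic density. No symmetry, isotropy or scaling is assumed. Examples show that neither the exceptional set nor the moment condition can be dropped. The proof rests on a smoothing inequality with absolute constants for arbitrary sums of independent random vectors. It also gives the coupling rate of random walks and two-sided gradient estimates.

\medskip
\noindent\textbf{Keywords:} Coupling rate; L\'evy process; symbol; random walk; total variation; gradient estimate.
\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{section1}

Let $(X_t)_{t\ge0}$ be a L\'evy process on $\R^d$ with $X_0=0$. Write $P_t$ for the law of $X_t$ and $P_t(x,\cdot)=\delta_x*P_t$. If two copies of the process start from $x$ and $y$, the smallest probability with which a coupling leaves them apart at time $t$ is one half of
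$$
 D_t(x-y):=\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}.
$$
The process has the \emph{coupling property} if $D_t(x)\to0$ as $t\to\infty$ for every $x$; see \cite{Th} for background. Schilling and Wang \cite[Theorem 4.1]{SW} proved that this happens exactly when some $P_t$ has an absolutely continuous component, and that then $D_t(x)=\mathsf O(t^{-1/2})$.

The order $t^{-1/2}$ comes from the Mineka coupling \cite{M}, which does not profit from large jumps. For the isotropic $\alpha$-stable process the true order is $t^{-1/\alpha}$. The question of the rate for a general L\'evy process was raised by B\"ottcher, Schilling and Wang \cite{BSW}, who treated L\'evy measures dominating that of a subordinate Brownian motion. Schilling, Sztonyk and Wang \cite[Theorem 1.1]{SSW} obtained the upper bound $f^{-1}(1/t)$ when the real part of the symbol is comparable near the origin to a regular increasing function $f(|\xi|)$, with $f^{-1}$ doubling, and the Hartman--Wintner condition holds. For heat kernel bounds under scaling conditions see \cite{GS}. In these results a single length, varying regularly with $t$, describes how far the process has spread. A general L\'evy process has no such length, and the sublevel sets of the real part of its symbol may have many components.

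The aim of this paper is to find the rate without any such assumption. Recall from \cite{Sa} that $\Ee e^{i\xi\cdot X_t}=e^{-t\psi(\xi)}$, and that the real part of the symbol $\psi$ is given by the L\'evy triplet $(b,Q,\nu)$ through
$$
 \varphi(\xi):=\Re\psi(\xi)=\tfrac12\,\xi\cdot Q\xi+\int(1-\cos\xi\cdot z)\,\nu(dz).
$$
The square root of any function of this form is subadditive. We put
$$
 h_t(x):=\sup\{|\xi\cdot x|:\varphi(\xi)\le1/t\}.
$$
The \emph{upper logarithmic density} of $E\subset[1,\infty)$ is $\limsup_{T\to\infty}\frac1{\log T}\int_{E\cap[1,T]}\frac{dt}t$. Our main result is the following.

\begin{theorem}\label{main}
Assume that $X$ has the coupling property and that $\Ee|X_1|^\alpha<\infty$ for some $\alpha\in(0,2]$. For every $\varepsilon\in(0,1)$ there are a set $E\subset[1,\infty)$ of upper logarithmic density at most $\varepsilon$ and constants $c,K>0$ such that
\begin{equation}\label{eq:main}
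 \tfrac15\,h_t(x-y)\le\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}\le K\,h_t(x-y)+e^{-ct}
\end{equation}
for all $t\in[1,\infty)\setminus E$ and all $x,y$ with $h_t(x-y)\le1$. The constant $K$ depends only on $d$, $\alpha$ and $\varepsilon$. The lower bound holds for $t\in E$ as well.
\end{theorem}

We will see that $c_1t^{-1/\alpha}|x|\le h_t(x)\le c_2t^{-1/2}|x|$ for large $t$. For fixed $x\ne y$, the condition $h_t(x-y)\le1$ therefore holds eventually, and the term $e^{-ct}$ is negligible. This term is needed because $P_t$ may have a singular part.

Theorem \ref{main} follows from an estimate which needs no moments and no exceptional set. Let
$$
 \sigma_t(x):=\sup_{\xi\in\R^d}|1-e^{i\xi\cdot x}|\,e^{-t\varphi(\xi)}.
$$
Convolution with $(\delta_0-\delta_x)*P_t$ has norm $\sigma_t(x)$ on $L^2$ and norm $D_t(x)$ on $L^1$. We show that the two norms agree up to a change of time. For $\Phi\ge0$ with $e^{-\Phi}\in L^1(\R^d)$ define the \emph{effective dimension}
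\begin{equation}\label{eq:n}
 n(\Phi):=1+\log\frac{\int e^{-\Phi(\xi)}\,d\xi}{\int e^{-2\Phi(\xi)}\,d\xi}.
\end{equation}
For instance, $n(t|\xi|^\alpha)=1+(d/\alpha)\log2$. Throughout, $C_0:=2\cdot10^5$; we do not try to optimize numerical constants.

\begin{theorem}\label{universal}
Let $X$ be any L\'evy process on $\R^d$.
\begin{itemize}
\item[(1)] For all $t>0$ and $x\in\R^d$ we have $D_t(x)\ge\sigma_t(x)$. If $e^{-t\varphi}$ is integrable, then
$$
 \sigma_t(x)\le D_t(x)\le140\,\sigma_{t/(C_0n(t\varphi))}(x).
$$
\item[(2)] Put $U(t):=\int e^{-t\varphi(\xi)-|\xi|^2/2}\,d\xi$ and $\ell(t):=2+\log\big(U(t/2)/U(t)\big)$. If $X$ has the coupling property, there are $c,t_1>0$ such that
\begin{equation}\label{eq:large}
 D_t(x)\le280\,\sigma_{t/(2C_0\ell(t))}(x)+e^{-ct},\qquad t\ge t_1,\ x\in\R^d.
\end{equation}
\end{itemize}
\end{theorem}

The exceptional times do not affect the polynomial order of the rate.

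\begin{corollary}\label{exponent}
Under the assumptions of Theorem \ref{main}, for every $x\neq0$ the functions $\log D_t(x)/\log t$ and $\log h_t(x)/\log t$ have the same upper and lower limits as $t\to\infty$. Moreover,
$$
 \limsup_{t\to\infty}\frac{\log\sup_{|x|\le1}D_t(x)}{\log t}=-\frac1\beta,
 \qquad\text{where}\quad
 \beta:=\limsup_{\xi\to0}\frac{\log\varphi(\xi)}{\log|\xi|}\in[\alpha,2].
$$
\end{corollary}

\begin{remark}
(1) Under the hypotheses of \cite[Theorem 1.1]{SSW} the function $\ell$ is bounded, and \eqref{eq:large} gives the bound proved there. The Hartman--Wintner condition can now be replaced by the coupling property, which is necessary.

(2) Theorem \ref{sharp} shows that our results are sharp in several respects. At exceptional times $D_t/h_t$ can exceed a positive power of $t$. No other formula can remove these times if it depends on $\varphi$ only up to constant factors: two processes with comparable symbols may have incomparable rates, even after any linear change of time. The factor $\ell(t)$ in \eqref{eq:large} cannot be replaced by one of smaller order. Finally, a logarithmic moment of any given order is not enough for Theorem \ref{main}.
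\end{remark}

The main step of the proof is to approximate $P_t$, with an exponentially small error in total variation, by functions whose Fourier transforms are supported in a sublevel set of $\varphi$. Bernstein's inequality then applies to these functions. To localize $P_t$ in space we use sublevel sets of $-\log q$, where $q$ is a symmetrized heat kernel, in place of Euclidean balls.

Two ingredients are borrowed. The parallelogram inequality for $-\log q$ in Lemma \ref{par}(1) is due to Regev and Stephens-Davidowitz \cite{RS} for Gaussians on lattices, and Price \cite{P} transferred their inequalities to Abelian Cayley graphs. We include a proof on $\R^d$ by Ginibre's duplication of variables \cite{Gi}. The principle that polynomial growth forces doubling at most scales is familiar from geometric group theory; see Tao \cite{Ta} for convolution powers of polynomial growth. On finite groups, the counterpart of Theorem \ref{universal} is a comparison of mixing and relaxation times, for which we refer to \cite{DS,HHS}.

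Our estimates concern the best of all couplings. We do not address the question of when a Markovian coupling attains the rate $h_t$.

\section{A Concentration Estimate for Independent Sums}\label{section2}

Let $Y_0,Y_1,\dots,Y_m$ be independent random vectors in $\R^d$. We assume that $Y_0$ is centred Gaussian with an invertible covariance matrix $\Gamma$. The laws $\mu_1,\dots,\mu_m$ of the other vectors are arbitrary. Denote by $\mu$ the law of $Y_0+\dots+Y_m$, write $\widehat\mu(\xi)=\int e^{i\xi\cdot y}\mu(dy)$, and set
\begin{equation}\label{eq:Phi}
 \Phi(\xi):=\tfrac12\,\xi\cdot\Gamma\xi+\tfrac12\sum_{i=1}^m\big(1-|\widehat\mu_i(\xi)|^2\big)
 =\tfrac12\,\xi\cdot\Gamma\xi+\int(1-\cos\xi\cdot z)\,M(dz).
\end{equation}
Here $2M$ is the sum of the laws of $Y_i-Y_i'$, $1\le i\le m$, where $Y_i'$ is an independent copy of $Y_i$. Put
$$
 Z(s):=(2\pi)^{-d}\int e^{-s\Phi(\xi)}\,d\xi,\qquad n:=n(\Phi)=1+\log\frac{Z(1)}{Z(2)}.
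$$
Let $q$ be the probability density with $\widehat q=e^{-2\Phi}$. It is even, continuous and strictly positive, and $q(0)=Z(2)$. Let $\Pi$ be the probability measure proportional to $e^{-2\Phi(\xi)}d\xi$, and define
$$
 R(x):=\frac{q(x)}{q(0)}=\int\cos(\xi\cdot x)\,\Pi(d\xi),\qquad V(x):=-\log R(x)\ge0.
$$
Since $\int e^{\Phi}d\Pi=Z(1)/Z(2)$, Jensen's inequality gives the first of the two bounds
\begin{equation}\label{eq:basic}
 \int\Phi\,d\Pi\le n,\qquad V\wedge1\le2(1-R).
\end{equation}
The second is elementary. The function $V$ behaves like the square of a Hilbert norm.

\begin{lemma}\label{par}
Let $x,z\in\R^d$ and $u>0$.
\begin{itemize}
\item[(1)] $V(x+z)+V(x-z)\le2V(x)+2V(z)$.
\item[(2)] If $V(x)\le u$ and $V(z)\le u$, then $|V(x+z)-V(x)|\le4\sqrt{uV(z)}$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By the addition formula for the cosine,
$$
 e^{-2\Phi(\xi+\eta)-2\Phi(\xi-\eta)}
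 =e^{-4\Phi(\xi)}e^{-4\Phi(\eta)}\exp\Big(4\int(1-\cos\xi\cdot y)(1-\cos\eta\cdot y)\,M(dy)\Big).
$$
Expanding the last exponential shows that this integrable kernel in $(\xi,\eta)$ is positive semi-definite. Hence so is
$$
 B(a,b):=\iint e^{ia\cdot\xi-ib\cdot\eta}\,e^{-2\Phi(\xi+\eta)-2\Phi(\xi-\eta)}\,d\xi\,d\eta
 =B(0,0)\,R\Big(\frac{a-b}2\Big)R\Big(\frac{a+b}2\Big).
$$
For $a=x+z$ and $b=x-z$, the inequality $B(a,b)^2\le B(a,a)B(b,b)$ reads $R(x)^2R(z)^2\le R(x+z)R(x-z)$.

(2) We may assume $z\ne0$, so that $v:=V(z)>0$. By (1), the sequence $V(x+jz)-vj^2$, $j\in\Z$, is concave. Comparing its slopes on $[0,1]$ and $[-j,0]$, and using $V\ge0$, we find
$$
 V(x+z)-V(x)\le\frac{V(x)}j+(j+1)v,\qquad j\ge1.
$$
For $j=\lceil\sqrt{u/v}\,\rceil$ the right-hand side is at most $2\sqrt{uv}+2v\le4\sqrt{uv}$. If $V(x+z)<V(x)$, we apply this bound to the pair $(x+z,-z)$.
\end{proof}

\begin{lemma}\label{conc}
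Let $A,k\ge1$, and let $W_1,\dots,W_r$ be independent symmetric random vectors with $V(W_i)\le1/k$ and $\sum_i\Ee V(W_i)\le A$. Then
$$
 \Pp\big(V(W_1+\dots+W_r)>128Ak\big)\le e^{-k}.
$$
\end{lemma}

\begin{proof}
Set $u=128Ak$ and $\theta=1/(64A)$. Fix $x$ with $V(x)\le u$ and put $\Delta=V(x+W_i)-V(x)$. By symmetry and Lemma \ref{par},
$$
 \Ee\Delta\le\Ee V(W_i),\qquad\Delta^2\le16uV(W_i),\qquad\theta|\Delta|\le4\theta\sqrt{u/k}\le1.
$$
Since $e^y\le1+y+y^2$ for $|y|\le1$, we get $\Ee e^{\theta\Delta}\le\exp\big((\theta+16\theta^2u)\,\Ee V(W_i)\big)$. Stop the partial sums when $V$ first exceeds $u$, and apply this estimate at each step before stopping. Markov's inequality bounds the probability in question by
$$
 \exp\big(-\theta u+(\theta+16\theta^2u)A\big)=\exp\big(-2k+\tfrac1{64}+\tfrac k2\big)\le e^{-k}.\qedhere
$$
\end{proof}

We now split off the summands which are large in the sense of $V$. There are so few of them that the remaining sum keeps most of its Fourier decay.

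\begin{proposition}\label{decomp}
Let $k\ge1$ and $u=2048\,nk$. Then
$$
 \mu=\sum_Iw_I\,\mu_I*\kappa_I+\rho,
$$
where the sum is finite, $w_I\ge0$, $\rho$ is a nonnegative measure of mass at most $e^{-k}$, and $\mu_I,\kappa_I$ are probability measures such that, for suitable $b_I\in\R^d$,
\begin{equation}\label{eq:pieces}
 |\widehat\mu_I|\le e^{47nk-\Phi},\qquad\mu_I\{y:V(y-b_I)>u\}\le e^{-k}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1.} For $1\le i\le m$ let $e_i:=\Ee[1-R(Y_i-Y_i')]=\int(1-|\widehat\mu_i|^2)\,d\Pi$. By \eqref{eq:basic},
\begin{equation}\label{eq:ei}
 \sum_{i=1}^me_i+\int\xi\cdot\Gamma\xi\,\Pi(d\xi)\le2n.
\end{equation}
There are points $a_i$ with $\Ee[1-R(Y_i-a_i)]\le e_i$. Translating the $Y_i$ changes neither $\Phi$ nor the assertion, so we assume $a_i=0$. Thus $\Ee[V(Y_i)\wedge1]\le2e_i$.

Let $J$ be the random set of those $i\ge1$ for which $V(Y_i)>1/(4k)$, and let $\varepsilon_i=\Pp(i\in J)$. Then $\varepsilon_i\le8ke_i$, so $\sum_i\varepsilon_i\le16nk$ and
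$$
 \Pp(|J|>29nk)\le e^{-29nk}\,\Ee e^{|J|}\le e^{-29nk+16(e-1)nk}\le e^{-k}.
$$
For every $I$ with $|I|\le29nk$ and $w_I:=\Pp(J=I)>0$, let $\mu_I$ and $\kappa_I$ be the laws of $Y_0+\sum_{i\ge1,\,i\notin I}Y_i$ and $\sum_{i\in I}Y_i$ given $J=I$. The summands remain independent under this conditioning, which gives the decomposition.

\medskip
\emph{Step 2.} For $i\notin I$ let $\mu_i^*$ be the law of $Y_i$ given $i\notin J$. Since $\|\mu_i^*-\mu_i\|_{\var}=2\varepsilon_i$,
$$
 |\widehat{\mu_i^*}|\le1-\tfrac12(1-|\widehat\mu_i|^2)+2\varepsilon_i
 \le\exp\big(-\tfrac12(1-|\widehat\mu_i|^2)+2\varepsilon_i\big).
$$
Hence $|\widehat\mu_I|\le\exp(-\Phi+\frac12|I|+32nk)\le e^{47nk-\Phi}$.

\medskip
\emph{Step 3.} For $i\notin I$ let $W_i$ be the difference of two independent vectors with law $\mu_i^*$. Lemma \ref{par}(1) shows that $V(W_i)\le1/k$ and
$$
 \Ee V(W_i)\le4\,\Ee\big[V(Y_i)\,\big|\,V(Y_i)\le\tfrac1{4k}\big]\le4\,\Ee\big[V(Y_i)\wedge\tfrac1{4k}\big]\le8e_i.
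$$
Write $\Gamma=\sum_{l=1}^dv_lv_l^\top$. The vector $Y_0-Y_0'$ is the limit in law, as $j\to\infty$, of a sum of $dj$ independent steps $\pm\sqrt{2/j}\,v_l$ with fair signs, each $l$ being used $j$ times. For large $j$ these steps satisfy $V\le1/k$. By \eqref{eq:basic} and $1-\cos y\le y^2/2$, their values of $V$ add up to at most $2\int\xi\cdot\Gamma\xi\,d\Pi$.

In view of \eqref{eq:ei}, Lemma \ref{conc} applies with $A=16n$ to these steps together with the $W_i$. As $\{V>u\}$ is open, we may let $j\to\infty$ and obtain
$$
 (\mu_I\otimes\mu_I)\{(y,b):V(y-b)>u\}\le e^{-k}.
$$
Fubini's theorem provides $b_I$.
\end{proof}

\section{Band-Limited Approximation and the Coupling Rate}\label{section3}

We keep the notation of Section \ref{section2}. The main result of this section is the following smoothing inequality.

\begin{theorem}\label{sums}
Let $\mu$ be the law of $Y_0+\dots+Y_m$ and let $\Phi$ be given by \eqref{eq:Phi}. For all $x\in\R^d$,
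$$
 \|\mu-\delta_x*\mu\|_{\var}\le140\,\sup_{\xi\in\R^d}|1-e^{i\xi\cdot x}|\exp\Big(-\frac{\Phi(\xi)}{C_0\,n(\Phi)}\Big).
$$
\end{theorem}

Bounds of Mineka type, such as that in \cite{MR}, use the overlap of each $\mu_i$ with its translate, and for $m$ identically distributed summands they give the order $m^{-1/2}$. Theorem \ref{sums} requires no overlap and is not limited to this order.

By the \emph{spectrum} of a function we mean the support of its Fourier transform. We begin with a version of Bernstein's classical inequality, with the usual proof by a triangular wave.

\begin{lemma}\label{bern}
If $f\in L^1(\R^d)$ and $|1-e^{i\xi\cdot x}|\le r$ on the spectrum of $f$, then $\|f-\delta_x*f\|_1\le6r\|f\|_1$.
\end{lemma}

\begin{proof}
Only the case $0<r\le1$ needs a proof. On the spectrum, $\xi\cdot x\in[-a,a]+2\pi\Z$ with $a=2\arcsin(r/2)\le\pi r/3$. Put $N=\lfloor\pi/(2a)\rfloor\ge1$ and $y=\pi/(2N)$, so that $a\le y\le(2a)\wedge(\pi/2)$. The function
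$$
 T(\theta)=\frac4{\pi N}\sum_{l\ge0}\frac{(-1)^l\sin((2l+1)N\theta)}{(2l+1)^2}
$$
equals $\theta$ on $[-y,y]$, and the moduli of its Fourier coefficients add up to $y$. Thus $1-e^{iT(\theta)}=\sum_{j\in\Z}c_je^{ij\theta}$ with $\sum_j|c_j|\le e^y-1\le\frac52y\le6r$. Comparing Fourier transforms, we see that $f-\delta_x*f=\sum_jc_j\,\delta_{jx}*f$.
\end{proof}

\begin{proposition}\label{approx}
Let $p$ be the density of $\mu$. For every integer $k\ge1$ there is $f_k\in L^1(\R^d)$ with spectrum in $\{\Phi\le10^5nk\}$ such that $\|p-f_k\|_1\le4e^{-k}$.
\end{proposition}

\begin{proof}
Put $u=2048\,nk$ and $S=\{\Phi\le5u\}$. This set is compact and symmetric. Since $\sqrt\Phi$ is subadditive,
$$
 S+S+S\subset\{\Phi\le45u\}\subset\{\Phi\le10^5nk\}.
$$

\emph{Step 1.} We construct a function $g$ with spectrum in $S+S$ such that
\begin{equation}\label{eq:g}
 0\le g\le1,\qquad g\ge1-e^{-k}\ \text{ on }\{V\le u\},\qquad\|g\|_2^2\le e^{4u}/Z(2).
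\end{equation}
Define the real function $q_0$ by $\widehat q_0=e^{-2\Phi}\I_S$. By Plancherel's theorem, $\|q-q_0\|_2^2\le e^{-15u}Z(1)$. By H\"older's inequality,
$$
 \|q\|_2^2=Z(4)\ge Z(2)^3/Z(1)^2=e^{3-3n}Z(1).
$$
Hence $\|q_0\|_2^2=\|q\|_2^2-\|q-q_0\|_2^2\ge e^{-3n}Z(1)$. On $\{V>u\}$ the probability density $q$ is at most $e^{-u}Z(2)\le e^{-u}Z(1)$, and so
$$
 \int_{\{V>u\}}q_0^2\le2\int_{\{V>u\}}q^2+2\|q-q_0\|_2^2\le4e^{-u}Z(1).
$$
The probability density $\omega:=q_0^2/\|q_0\|_2^2$ therefore gives mass at most $4e^{3n-u}\le e^{-k}$ to $\{V>u\}$. Its spectrum lies in $S+S$.

Set $H=\{V\le4u\}$ and $g=\I_H*\omega$. By Lemma \ref{par}(1), $H$ contains the difference of any two points of $\{V\le u\}$. This gives the lower bound on $g$. Moreover, $\|g\|_2^2\le|H|$, and $|H|\,e^{-4u}Z(2)\le\int_Hq\le1$. This proves \eqref{eq:g}.

\medskip
\emph{Step 2.} Consider one of the measures $\mu_I$ of Proposition \ref{decomp}, with density $p_I$. Define $p_I^0\in L^2$ by $\widehat{p_I^0}=\widehat\mu_I\I_S$, and put
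$$
 g_I=g(\cdot-b_I),\qquad F_I=p_I^0\,g_I.
$$
Then $F_I\in L^1$, and its spectrum lies in $S+S+S$. By \eqref{eq:pieces} and Plancherel's theorem, $\|p_I-p_I^0\|_2^2\le e^{94nk-5u}Z(1)$. Together with \eqref{eq:pieces} and \eqref{eq:g} this yields
\begin{align*}
 \|p_I-F_I\|_1&\le\int p_I(1-g_I)+\|p_I-p_I^0\|_2\,\|g\|_2\\
 &\le2e^{-k}+\big(e^{94nk-u}Z(1)/Z(2)\big)^{1/2}\le3e^{-k}.
\end{align*}
Convolution with a probability measure enlarges neither the spectrum nor the $L^1$-norm. Thus $f_k=\sum_Iw_I\,F_I*\kappa_I$ has the required properties.
\end{proof}

We can now prove Theorem \ref{sums} and the results of Section \ref{section1}.

\begin{proof}[Proof of Theorem \ref{sums}]
Denote the supremum in the statement by $\sigma$, and put $f_0=0$. Then $p=\sum_{k\ge1}(f_k-f_{k-1})$ in $L^1$, and $\|f_k-f_{k-1}\|_1\le15e^{-k}$. On the spectrum of the $k$th term we have $\Phi\le C_0nk/2$, hence $|1-e^{i\xi\cdot x}|\le e^{k/2}\sigma$. By Lemma \ref{bern},
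$$
 \|p-\delta_x*p\|_1\le90\,\sigma\sum_{k\ge1}e^{-k/2}\le140\,\sigma.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
\emph{Step 1.} The Fourier transform of a signed measure is bounded by its total variation norm, so $\sigma_t\le D_t$.

Let $\gamma_\eta$ be the centred Gaussian law with covariance $\eta\,\mathrm{Id}$. Apply Theorem \ref{sums} with $Y_0\sim\gamma_\eta$ and $\mu_1=\dots=\mu_m=P_{t/m}$. As $m\to\infty$, the corresponding functions $\frac\eta2|\xi|^2+\frac m2(1-e^{-2t\varphi(\xi)/m})$ increase locally uniformly to $\Phi_{t,\eta}(\xi):=\frac\eta2|\xi|^2+t\varphi(\xi)$. The quadratic term allows us to pass to the limit both in \eqref{eq:n} and in the supremum. Since $\Phi_{t,\eta}\ge t\varphi$, we obtain
\begin{equation}\label{eq:smoothed}
 \|(\delta_0-\delta_x)*P_t*\gamma_\eta\|_{\var}\le140\,\sigma_{t/(C_0n(\Phi_{t,\eta}))}(x).
\end{equation}
If $e^{-t\varphi}$ is integrable, then $n(\Phi_{t,\eta})\to n(t\varphi)$ as $\eta\to0$. The function $s\mapsto\sigma_s(x)$ is continuous on $(0,\infty)$, and the total variation norm is weakly lower semicontinuous. This proves (1).

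\medskip
\emph{Step 2.} Assume the coupling property and write $\gamma=\gamma_1$. We have $\|P_t-P_t*\gamma\|_{\var}\le\int D_t\,d\gamma\to0$. Choose $t_0$ such that $\kappa:=P_{t_0}-P_{t_0}*\gamma$ has norm at most $1/2$. Then $e^{-t_0\varphi(\xi)}(1-e^{-|\xi|^2/2})\le1/2$, so $\varphi$ is bounded away from zero on $\{|\xi|\ge2\}$. As $\varphi(j\xi)\le j^2\varphi(\xi)$ for integers $j$, there is $c'>0$ with
\begin{equation}\label{eq:philow}
 \varphi(\xi)\ge c'(1\wedge|\xi|^2),\qquad\xi\in\R^d.
\end{equation}
For $j\ge1$ we have
$$
 P_{jt_0}=\kappa^{*j}+\gamma*\sum_{i=0}^{j-1}\kappa^{*i}*P_{(j-i)t_0},
$$
and the sum has norm at most $2$. Taking $j=\lfloor t/(2t_0)\rfloor$ we get
\begin{equation}\label{eq:unsmooth}
 D_t(x)\le2^{1-j}+2\,\|(\delta_0-\delta_x)*P_{t/2}*\gamma\|_{\var}.
\end{equation}
By \eqref{eq:philow} and the continuity of $\varphi$ at $0$, the probability measure with density $e^{-t\varphi(\xi)-|\xi|^2/2}/U(t)$ gives the unit ball a mass tending to $1$. Hence, for large $t$, $\int e^{-t\varphi(\xi)-|\xi|^2}d\xi\ge U(t)/e$, that is, $n(\Phi_{t/2,1})\le\ell(t)$. Now \eqref{eq:large} follows from \eqref{eq:smoothed} and \eqref{eq:unsmooth}.
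\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $h_t(x)\le1$ and $\varphi(\xi)\le1/t$, then $|1-e^{i\xi\cdot x}|e^{-t\varphi(\xi)}\ge\frac2{\pi e}|\xi\cdot x|$. This gives the lower bound. For the upper bound, put $L=(2+3d/\alpha)/\varepsilon$.

\medskip
\emph{Step 1.} We have $1-e^{-2\varphi(\xi)}=\Ee[1-\cos\xi\cdot(X_1-X_1')]$ for an independent copy $X_1'$ of $X_1$. The moment condition therefore gives
\begin{equation}\label{eq:phiup}
 \varphi(\xi)\le C|\xi|^\alpha,\qquad|\xi|\le1.
\end{equation}
Together with \eqref{eq:philow}, this proves the bounds on $h_t$ stated after the theorem. It also shows that $-\log U(t)\le(d/\alpha)\log t+\mathsf O(1)$. Hence
$$
 \int_1^T\log\frac{U(t/2)}{U(t)}\,\frac{dt}t=\Big(\int_{1/2}^1-\int_{T/2}^T\Big)\log U(t)\,\frac{dt}t\le\frac d\alpha\log T+\mathsf O(1).
$$
By Markov's inequality, $E_1:=\{t\ge1:\ell(t)>L\}$ has upper logarithmic density at most $(2+d/\alpha)/L$.

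\medskip
\emph{Step 2.} By \eqref{eq:philow} we may enlarge $t_1$ so that $\{\varphi\le1/t_1\}$ is bounded. For $t\ge t_1$ let $B_t$ be the convex hull of $\{\varphi\le1/t\}$. This is a symmetric convex body with support function $h_t$, and it decreases with $t$.

Fix a unit vector $x$, and let $A_t$ be the $(d-1)$-dimensional volume of $B_t\cap x^\perp$, with $A_t=1$ if $d=1$. The body $B_t$ contains a double cone over this section, and by Brunn's theorem no parallel section is larger. Thus
$$
 \tfrac2d\,h_t(x)A_t\le|B_t|\le2h_t(x)A_t.
$$
Since $A_t$ decreases with $t$, it follows that
\begin{equation}\label{eq:convex}
 h_s(x)\le d\,\frac{|B_s|}{|B_t|}\,h_t(x),\qquad t_1\le s\le t,\ x\in\R^d.
\end{equation}

The function $F(u)=-\log|B_{e^u}|$ is nondecreasing, and $F(u)\le(d/\alpha)u+\mathsf O(1)$ by \eqref{eq:phiup}. Consider the points $u\in[\log t_1,\log T]$ such that $F(u)-F(u')>L(u-u')$ for some $u'\in[\log t_1,u)$. By the weak type Hardy--Littlewood inequality for the measure $dF$, they lie in a set of measure at most $\frac2L\big(F(\log T)-F(\log t_1)\big)$. Consequently, for $t\ge t_1$ outside a set $E_2$ of upper logarithmic density at most $2d/(\alpha L)$,
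\begin{equation}\label{eq:growth}
 h_s(x)\le d\,(t/s)^L\,h_t(x)\qquad\text{for all }s\in[t_1,t],\ x\in\R^d.
\end{equation}

\medskip
\emph{Step 3.} Let $t\ge t_1$, $t\notin E_1\cup E_2$, and put $\Lambda=2C_0L$. If $\varphi(\xi)\le1/t$, then $|\xi\cdot x|\le h_t(x)$. If $1/t<\varphi(\xi)\le1/t_1$, then \eqref{eq:growth} with $s=1/\varphi(\xi)$ gives
$$
 |\xi\cdot x|\,e^{-t\varphi(\xi)/\Lambda}\le d\,(t\varphi(\xi))^Le^{-t\varphi(\xi)/\Lambda}\,h_t(x)\le d\,(L\Lambda)^Lh_t(x).
$$
The remaining $\xi$ contribute at most $2e^{-t/(\Lambda t_1)}$ to $\sigma_{t/\Lambda}(x)$. Since $\ell(t)\le L$, the estimate \eqref{eq:large} yields the upper bound in \eqref{eq:main} for large $t$, with $K=280\,d\,(L\Lambda)^L$ and a smaller $c$. We take for $E$ the union of $E_1$, $E_2$ and a bounded interval.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exponent}]
Step 1 above shows that $\ell(t)=\mathsf O(\log t)$. For all $r,s>0$ we have $\sigma_s(x)\le h_r(x)+2e^{-s/r}$. Hence, for large $t$ and any $a>0$, locally uniformly in $x$,
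$$
 \tfrac15\,h_t(x)\le D_t(x)\le280\,h_{t/\log^3t}(x)+\mathsf O(t^{-a}).
$$
Since $h_t(x)\ge c_1t^{-1/\alpha}|x|$ and $\log(t/\log^3t)\sim\log t$, the first assertion follows.

In the same way we may replace $\sup_{|x|\le1}D_t(x)$ by $h_t^*:=\sup\{|\xi|:\varphi(\xi)\le1/t\}$. If $b>\beta$, then $\varphi(\xi)\ge|\xi|^b$ near $0$, so $h_t^*\le t^{-1/b}$ for large $t$. If $0<b<\beta$, then $\varphi(\xi_j)\le|\xi_j|^b$ along a sequence of nonzero $\xi_j\to0$, so $h^*_t\ge t^{-1/b}$ at $t=|\xi_j|^{-b}$. Finally, $\alpha\le\beta\le2$ by \eqref{eq:philow} and \eqref{eq:phiup}.
\end{proof}

\section{Extensions: Random Walks, Gradient Estimates and Sharpness}\label{section4}

Theorem \ref{sums} does not require infinite divisibility, so it also gives the coupling rate of a random walk $(S_j)_{j\ge0}$ with $S_0=0$ and step law $\mu_1$. We consider two cases.
\begin{itemize}
\item In the \emph{spread out case}, some convolution power of $\mu_1$ has an absolutely continuous component.
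\item In the \emph{lattice case}, $\mu_1$ is carried by $\Z^d$ and $|\widehat\mu_1|<1$ on $[-\pi,\pi]^d\setminus\{0\}$. Here $x,y$ range over $\Z^d$ and $\xi$ over $[-\pi,\pi]^d$.
\end{itemize}

\begin{theorem}[Coupling rate of random walks]\label{walks}
In either case, define $h_t$ with $\varphi:=\frac12(1-|\widehat\mu_1|^2)$, and assume that $\Ee|S_1|^\alpha<\infty$ for some $\alpha\in(0,2]$. Then the conclusion of Theorem \ref{main} holds for $t\ge12$ with $P_t(x,\cdot):=\Pp(x+S_{\lfloor t\rfloor}\in\cdot)$.
\end{theorem}

\begin{proof}
If $\varphi(\xi)\le1/t$, then $|\widehat\mu_1(\xi)|^{\lfloor t\rfloor}\ge(1-2/t)^{t/2}\ge1/3$. As $2/(3\pi)>1/5$, the lower bound follows as before.

The proof of the upper bound used only three facts. The first is \eqref{eq:phiup}, which again follows from the moment condition. The second is that $\{\varphi\le1/t_1\}$ is bounded. The third is \eqref{eq:large}, with a function $\ell$ whose logarithmic mean is asymptotically bounded in terms of $d$ and $\alpha$. We verify the last two, with $\ell(t)=C_d+\log\big(U(t/2)/U(2t)\big)$. The mean of this function is estimated by the same telescoping argument.

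A spread out walk has the coupling property, see \cite{LR}. Step 2 in the proof of Theorem \ref{universal} then applies with an integer $t_0$ and shows that $\varphi$ is bounded away from zero on $\{|\xi|\ge2\}$. We keep $\lceil t/2\rceil$ steps in place of $P_{t/2}$ in \eqref{eq:unsmooth}, and take $j=\lfloor(\lfloor t\rfloor-\lceil t/2\rceil)/t_0\rfloor$. Theorem \ref{sums} with $Y_0\sim\gamma$ gives \eqref{eq:large}.

In the lattice case choose $\eta=\eta(d)$ such that $\gamma_\eta\big((-\frac12,\frac12)^d\big)\ge\frac34$. Every finite signed measure $\rho$ on $\Z^d$ satisfies $\|\rho\|_{\var}\le2\|\rho*\gamma_\eta\|_{\var}$. Apply Theorem \ref{sums} with $Y_0\sim\gamma_\eta$ and $m=\lfloor t\rfloor$. The $2\pi\Z^d$-periodizations of $e^{-\eta|\xi|^2/2}$ and $e^{-\eta|\xi|^2}$ lie between positive constants depending only on $d$. We therefore obtain \eqref{eq:large} with $U(t)=\int_{[-\pi,\pi]^d}e^{-t\varphi(\xi)}d\xi$.
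\end{proof}

We return to L\'evy processes and turn to small times. The quantity
$$
 G_t(v):=\sup_{r>0}D_t(rv)/r
$$
is the best constant in the gradient estimate $|\Ee f(rv+X_t)-\Ee f(X_t)|\le r\,G_t(v)\|f\|_\infty$. An upper bound for symbols comparable to a regular radial function is given in \cite{SSW}.

\begin{theorem}[Two-sided gradient estimates]\label{gradient}
Assume that $\liminf_{|\xi|\to\infty}|\xi|^{-\alpha}\varphi(\xi)>0$ for some $\alpha>0$. For every $\varepsilon\in(0,1)$ there are $K=K(d,\alpha,\varepsilon)$ and a set $E\subset[1,\infty)$ of upper logarithmic density at most $\varepsilon$ such that
$$
 e^{-1}h_t(v)\le G_t(v)\le K\,h_t(v),\qquad v\in\R^d,\quad0<t\le1,\quad1/t\notin E.
$$
\end{theorem}

\begin{proof}
Theorem \ref{universal}(1) gives
$$
 e^{-1}h_t(v)\le G_t(v)\le140\,\sup_\xi|\xi\cdot v|\,e^{-t\varphi(\xi)/(C_0n(t\varphi))}.
$$
Since $\int e^{-t\varphi(\xi)}d\xi\le Ct^{-d/\alpha}$ for $t\le1$, telescoping shows that $\int_{1/T}^1n(t\varphi)\frac{dt}t\le(1+d/\alpha)\log T+\mathsf O(1)$.

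The inequality \eqref{eq:convex} now holds for all $0<s\le t$. The function $F(u)=\log|B_{e^{-u}}|$, $u\ge0$, is nondecreasing and at most $(d/\alpha)u+\mathsf O(1)$. Let $L=(1+5d/\alpha)/\varepsilon$. If $T$ is large and $u\le\log T$, the inequality $F(u')-F(u)>L(u'-u)$ with $u'>u$ forces $u'\le2\log T$. So we can use the maximal inequality on $[0,2\log T]$.

Thus, if $1/t$ avoids a set of upper logarithmic density at most $\varepsilon$, we have $n(t\varphi)\le L$, and \eqref{eq:growth} holds for all $0<s\le t$. Step 3 in the proof of Theorem \ref{main} completes the argument.
\end{proof}

We finish with the examples announced in Section \ref{section1}. They are built from jumps whose sizes are chosen at random. As in the Alon--Roichman theorem \cite{AR}, logarithmically many sizes make the symbol large at all but the lowest frequencies. On the other hand, short sums of these jumps are too far apart to help a coupling.

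\begin{theorem}[Sharpness]\label{sharp}
All processes below are symmetric L\'evy processes on $\R$ with a Gaussian part; in particular, they have the coupling property.
\begin{itemize}
\item[(1)] For every $\alpha\in(0,2)$ there are processes $X,\widetilde X$ with finite moments of order $\alpha$ and $\varphi\asymp\widetilde\varphi$ on $\R$, a number $\delta>0$, points $x_k$ and times $T_k\to\infty$ such that
\begin{itemize}
\item[(a)] $D_{T_k}(1)\ge T_k^{\delta}\,h_{T_k}(1)$;
\item[(b)] $\widetilde D_{T_k/\Lambda}(1)/D_{T_k}(1)\to0$ for every constant $\Lambda\ge1$;
\item[(c)] $D_{T_k}(x_k)\ge1/4$, whereas $\sigma_{T_k/\Lambda_k}(x_k)\to0$ whenever $\Lambda_k=\mathsf o(\log T_k)$, and in particular whenever $\Lambda_k=\mathsf o(\ell(T_k))$.
\end{itemize}
\item[(2)] For every $p>0$ there is a process with $\Ee\log^p(1+|X_1|)<\infty$ such that $D_t(1)/h_t(1)\to\infty$ along a set of upper logarithmic density at least $1/(p+2)$.
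\end{itemize}
\end{theorem}

\begin{proof}
For (1) fix $b\in(\alpha,2)$ and put $\delta=(2-b)/8$ and $\tau(N)=N^b$. For (2) put $\delta=1/8$ and $\tau(N)=(\log N)^{p+1}$.

\medskip
\emph{Step 1.} Let $m=\lceil1000\log N\rceil$ and $r=\lfloor\theta\log N\rfloor$. We claim that, for a small $\theta=\theta(\delta)>0$ and all large integers $N$, there are $a_1,\dots,a_m\in(0,N]$ such that
\begin{gather}
 \frac1m\sum_{j=1}^m(1-\cos\xi a_j)\ge\frac1{20}\qquad\text{for }1/N\le|\xi|\le1,\label{eq:gap}\\
 \Big|\sum_{j=1}^ml_ja_j\Big|>N^{1-2\delta}\qquad\text{for }l\in\Z^m,\ 0<\|l\|_1\le2r.\label{eq:sep}
\end{gather}
Choose the $a_j$ independently and uniformly. The average in \eqref{eq:gap} has mean at least $1-\sin1>0.15$. By Hoeffding's inequality it is below $0.1$ with probability at most $e^{-m/800}\le N^{-5/4}$. As it is $N$-Lipschitz in $\xi$, a union bound over a grid of mesh $1/(20N)$ shows that \eqref{eq:gap} holds with probability tending to $1$.

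The number of vectors $l$ in \eqref{eq:sep} is at most $\binom{2m+2r}{2r}\le(e(m+r)/r)^{2r}$, which is at most $N^\delta$ if $\theta$ is small. Each of them violates \eqref{eq:sep} with probability at most $2N^{-2\delta}$. This proves the claim.

\medskip
\emph{Step 2.} With $\tau=\tau(N)$ and $T=r\tau/8$, consider the L\'evy measures
$$
 \nu_N=\frac1{2m\tau}\sum_{j=1}^m(\delta_{a_j}+\delta_{-a_j}),\qquad
 \widetilde\nu_N(dz)=\frac1{2N\tau}\,\I_{[-N,N]}(z)\,dz.
$$
On $|\xi|\le1$ both have symbols comparable to $\tau^{-1}(1\wedge N^2\xi^2)$, with absolute constants. For $\nu_N$ this follows from \eqref{eq:gap} and the monotonicity of $(1-\cos y)/y^2$ on $(0,1]$.

Let $X$ and $\widetilde X$ be the symmetric processes with standard Brownian part and L\'evy measures $\sum_k\nu_{N_k}$ and $\sum_k\widetilde\nu_{N_k}$, where the $N_k$ are chosen inductively as follows. Write $\tau_k,r_k,T_k$ for the parameters belonging to $N_k$, and set $T_0=1$ and $v_k=1+\sum_{i<k}\int z^2\nu_{N_i}(dz)$. Take $N_k$ so large that Step 1 applies, $r_k\ge200$, $T_k\le N_k^2$, and
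$$
 \log N_k\ge2^kv_k,\qquad\tau_k\ge2^{k+4}T_{k-1},\qquad32\sqrt{v_kT_k}\le N_k^{1-2\delta}.
$$
The stated moments are then finite by \cite[Theorem 25.3]{Sa}. Both L\'evy measures have mass at most $1$, so both symbols are comparable to $\xi^2$ for $|\xi|\ge1$. Thus $\varphi\asymp\widetilde\varphi$ on $\R$.

From now on we drop the index $k$. By \eqref{eq:gap} and the Brownian part, $\varphi(\xi)\ge1/(20\tau)$ for $|\xi|\ge1/N$. Therefore
\begin{equation}\label{eq:upperex}
 h_t(1)\le\frac1N\quad\text{for }t\ge21\tau,\qquad
 \sigma_s(x)\le\frac{|x|}N+2e^{-s/(20\tau)}\quad\text{for }s>0.
\end{equation}
Conditioning on whether a jump from $\widetilde\nu_N$ has occurred, and using the Brownian part if it has not, we also get
\begin{equation}\label{eq:tilde}
 \widetilde D_s(1)\le N^{-1}+s^{-1/2}e^{-s/\tau}.
\end{equation}

\medskip
\emph{Step 3.} Let $1\le t\le T$ and $w=16\sqrt{vt}$. We show that
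\begin{equation}\label{eq:lowerex}
 D_t(x)\ge x/w\qquad\text{for }0<x\le w/4.
\end{equation}
By \eqref{eq:sep}, distinct points of $A:=\{\sum_jl_ja_j:l\in\Z^m,\ \|l\|_1\le r\}$ are more than $2w$ apart. Hence there is a $1$-Lipschitz function $f$ with $\|f\|_\infty=w/2$ such that $f(y)=y-a$ whenever $a\in A$ and $|y-a|\le w/2$.

Up to time $t$, more than $r$ jumps from $\nu_N$ occur with probability at most $1/8$. A jump from one of the later measures occurs with probability at most $1/16$. The Brownian part and the earlier measures together contribute a centred variable of variance $vt$, whose modulus exceeds $w/4$ with probability at most $1/16$. With probability at least $3/4$, therefore, $X_t$ lies within $w/4$ of $A$, and then $f(X_t+x)-f(X_t)=x$. Otherwise this difference is at least $-x$. Its mean is thus at least $x/2$, which proves \eqref{eq:lowerex}.

\medskip
\emph{Step 4.} By \eqref{eq:upperex} and \eqref{eq:lowerex},
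$$
 D_t(1)/h_t(1)\ge N/w\ge N^{2\delta}\ge T^\delta\qquad\text{for }21\tau\le t\le T.
$$
This proves (1a). It also proves (2), because there $\log(T/(21\tau))/\log T\to1/(p+2)$. Next, \eqref{eq:tilde} and \eqref{eq:lowerex} give
$$
 \widetilde D_{T/\Lambda}(1)/D_T(1)\le N^{-2\delta}+16\sqrt{v\Lambda}\,e^{-r/(8\Lambda)}.
$$
This tends to $0$, since $v\le\log N$ and $r\sim\theta\log N$, and (1b) follows. For (1c) take $x_k=4\sqrt{vT}$ in \eqref{eq:upperex} and \eqref{eq:lowerex}, and note that $T/\tau=r/8\asymp\log T$ and $\ell(T)=\mathsf O(\log T)$.
\end{proof}

\end{document}
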